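\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{Narayana polynomials, Hall-Littlewood functions\\ and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lassalle's theorem expressing Narayana polynomials as values of one-row Hall-Littlewood functions. The defining recurrence is written as a product of two explicit factors, and the theorem is one coefficient of the logarithm of this product.
\end{abstract}

\section{Introduction}

Narayana polynomials refine the Catalan numbers by means of one parameter. Throughout this note $q$ is an indeterminate and $t=1-q$. We set $C_0(t)=1$ and
\begin{equation}\label{rec}
C_r(t)=q\,C_{r-1}(t)+t\sum_{i=0}^{r-1}C_i(t)\,C_{r-1-i}(t)\qquad(r\ge1),
\end{equation}
so that
\[C_1(t)=1,\qquad C_2(t)=1+t,\qquad C_3(t)=1+3t+t^2.\]
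The large Narayana polynomials are $\mathcal{C}_0(t)=1$ and $\mathcal{C}_r(t)=t\,C_r(t)$ for $r\ge1$.

The one-row Hall-Littlewood functions $P_r$ may be defined by their generating series~\cite[III.2]{Ma}
\begin{equation}\label{hl}
1+(1-q)\sum_{r\ge1}P_r(x_1,\ldots,x_n;q)\,z^r=\prod_{i=1}^n\frac{1-qx_iz}{1-x_iz}.
\end{equation}
Starting from \eqref{rec} and \eqref{hl}, Lassalle~\cite[Theorem 2]{L} proved that
\[C_r(1-q)=\frac{1}{r+1}P_r(1^{r+1};q)\qquad(r\ge1),\]
where $1^n$ stands for $n$ variables equal to $1$.

He gave two proofs, both in the language of $\lambda$-rings. The first one solves a quadratic equation, expands its square root, transforms the result by a binomial identity, and compares it with a sum of hook Schur functions. The second one uses a Cauchy formula and the values of monomial symmetric functions to reduce the theorem to
\begin{equation}\label{closed}
C_r(t)=\sum_{k=1}^r\frac1r\binom{r}{k-1}\binom{r}{k}t^{k-1}.
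\end{equation}
The passage from \eqref{rec} to \eqref{closed} is then quoted from the literature (see~\cite[Exercise 6.36]{S}, or~\cite[Section 3]{C} for a verification involving all powers of the generating series). An argument with lattice paths, due to Stump, is also sketched in~\cite[Section 8]{L}.

The theorem is moreover an instance of Lagrange inversion. This connection is noted in~\cite[Section 3]{L}, and Novelli and Thibon~\cite{NT} have used it to obtain a generalization to signed parking functions. It gives the quickest derivation known to us, but leaves the whole difficulty in the inversion formula, which must in turn be proved by residue calculus, the cycle lemma or some other means~\cite[Section 4]{G2}.

In Section 2 we give a direct proof. We observe that the recurrence \eqref{rec} amounts to the identity
\[1-\frac uz\cdot\frac{1-qz}{1-z}=\Big(1-\frac Fz\Big)\Big(1-\frac G{1-z}\Big),\]
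where $F$ and $G$ are generating series in $u$ of the Narayana polynomials. The theorem is the coefficient of $z^{-1}$ in its logarithm. The only general fact required is $\log ab=\log a+\log b$ for formal series. No equation is solved, no series is differentiated or substituted into another, and no binomial coefficient occurs. Formula \eqref{closed} is obtained as a corollary.

Taking the logarithm of a factorization is a classical device. It goes back to Lagrange~\cite{La}, and was developed for formal series and lattice paths by Gessel~\cite{G1,G2}, whose work is the closest to ours in method. Our contribution is the remark that here the factorization can be written down from the recurrence in one line, so that no general theory is needed.

Sections 3 and 4 are not part of the proof. They show that the same identity yields the other results announced in the introduction of~\cite{L}, namely the extensions of Koshy's and Jonah's formulas and the transition matrix.

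\section{A partial fraction exercise}

We write $[z^k]$ for the coefficient of $z^k$, and put
\[g=g(z)=\frac{1-qz}{1-z}=1+\frac{tz}{1-z}.\]
By \eqref{hl} we have $[z^r]\,g^n=t\,P_r(1^n;q)$ for $r\ge1$. We also put
\[G=t\sum_{r\ge0}C_r(t)\,u^{r+1},\qquad
F=qu+G=\sum_{r\ge0}\mathcal{C}_r(t)\,u^{r+1}.\]
We compute with formal power series in $u$ whose coefficients are Laurent series in $z$ over $\mathbb{Q}[q]$. In particular $1/(1-z)$ means $1+z+z^2+\cdots$.

\begin{lem}
We have
\begin{equation}\label{fact}
1-\frac{ug}{z}=\Big(1-\frac Fz\Big)\Big(1-\frac G{1-z}\Big).
\end{equation}
\end{lem}

\begin{proof}
Multiplying \eqref{rec} by $tu^{r+1}$ and summing over $r\ge1$ gives $G-tu=quG+G^2=FG$. Hence
\begin{equation}\label{sys}
G-FG=tu,\qquad F-FG=qu+tu=u.
\end{equation}
Since $\dfrac1{z(1-z)}=\dfrac1z+\dfrac1{1-z}$, the right-hand side of \eqref{fact} is
\[1-\frac{F-FG}{z}-\frac{G-FG}{1-z}=1-\frac uz-\frac{tu}{1-z}=1-\frac{ug}{z}.\qedhere\]
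\end{proof}

\begin{theo}[Lassalle]
For every $r\ge1$,
\[C_r(1-q)=\frac1{r+1}P_r(1^{r+1};q).\]
\end{theo}

\begin{proof}
Both factors in \eqref{fact} are equal to $1$ at $u=0$, so we may apply $-\log$ and get
\begin{equation}\label{log}
\sum_{n\ge1}\frac{u^ng^n}{n\,z^n}=\sum_{k\ge1}\frac{F^k}{k\,z^k}+\sum_{k\ge1}\frac{G^k}{k\,(1-z)^k}.
\end{equation}
The series $F$ and $G$ do not involve $z$, and the last sum contains no negative power of $z$. Comparing the coefficients of $z^{-1}$ therefore gives
\[\sum_{n\ge1}\frac{u^n}{n}\,[z^{n-1}]\,g^n=F.\]
The coefficient of $u^{r+1}$ is $t\,P_r(1^{r+1};q)/(r+1)$ on the left and $t\,C_r(t)$ on the right. We cancel the nonzero polynomial $t$.
\end{proof}

This also proves the $\lambda$-ring form of the statement,
\[\mathcal{C}_r(1-q)=\frac1{r+1}h_r[(1-q)(r+1)]\qquad(q\text{ of rank }1),\]
because $h_r[(1-q)n]$ is by definition the coefficient of $z^r$ in $\exp\sum_{k\ge1}n(1-q^k)z^k/k=g^n$.

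The explicit formula \eqref{closed} follows from the binomial theorem:
\begin{align*}
\frac1{r+1}[z^r]\Big(1+\frac{tz}{1-z}\Big)^{r+1}
&=\frac1{r+1}\sum_{k=1}^r\binom{r+1}{k}\binom{r-1}{k-1}t^k\\
&=\sum_{k=1}^r\frac1r\binom r{k-1}\binom rk t^k.
\end{align*}
For a reader who takes \eqref{closed} as the definition of $C_r(t)$, this computation alone proves Theorem 1. It is what remains of Lassalle's second proof once the symmetric functions are removed.

\medskip
\noindent\textit{Remark on the two factors: }The system \eqref{sys} is a form of a known symmetric equation for Narayana numbers~\cite[Section 3.4]{G2}: the series $f=FG/(tu^2)$ satisfies $f=(1+uf)(1+tuf)$. In the factorization proof of Lagrange's formula, one first needs a series $F$ which is a root of $z-ug(z)$, and then divides by $z-F$ to show that a second factor exists. Lemma 1 replaces both steps by a multiplication.

\section{The formulas of Koshy and Jonah}

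From now on $\binom ak=a(a-1)\cdots(a-k+1)/k!$ for any integer $a$. The following lemma takes the place of Lemmas 2--4 of~\cite{L}, in the case where they are applied to Narayana polynomials.

\begin{lem}
For any power series $B$ in $z$ and any $r\ge0$ we have
\[\sum_{k=0}^r\mathcal{C}_{r-k}(t)\,[z^k]\big(Bg^{k-r-1}\big)=[z^r]\,B.\]
\end{lem}

\begin{proof}
Multiplied by $z(1-z)$, relation \eqref{fact} becomes
\[(1-z)(z-ug)=(z-F)(1-z-G),\]
an identity between power series in $z$ and $u$. Substitute $u=z/g$. The left-hand side vanishes and the last factor has constant term $1$, so $F$ becomes $z$. In other words $\sum_{j\ge0}\mathcal{C}_j(t)z^jg^{-j-1}=1$. Multiply by $B$ and take the coefficient of $z^r$.
\end{proof}

We also need the expansion of $g^c$ found in~\cite[Theorem 1]{L}, which can be obtained without Schur functions.

\begin{lem}
For any integers $c$ and $k\ge1$ we have
\[[z^k]\,g^c=t\sum_{m=0}^{k-1}(-q)^m\binom{k-1}m\binom{c+k-m-1}k.\]
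\end{lem}

\begin{proof}
Both sides are polynomials in $c$, so we may assume $c\ge0$. We have
\[\sum_{c\ge0}y^cg(z)^c=\frac{1-z}{1-y-z+qyz}=\frac{1-z}{(1-y)(1-zg(y))}.\]
The coefficient of $z^k$ is
\[\frac{g(y)^k-g(y)^{k-1}}{1-y}=\frac{ty\,(1-qy)^{k-1}}{(1-y)^{k+1}},\]
and its coefficient of $y^c$ is the stated sum.
\end{proof}

We can now recover Theorems 3, 4 and 5 of~\cite{L}. At $t=1$ the first identity below is Koshy's formula, and the other two are forms of Jonah's.

\begin{theo}[Lassalle]
Let $n,r\ge1$. Then
\[C_n(t)=q^{n-1}+t\sum_{k=1}^{n-1}C_{n-k}(t)\sum_{m=0}^{k-1}(-1)^m\binom{k-1}m\binom{n-m}kq^{k-m-1},\]
\begin{multline*}
C_r(t)+t\sum_{k=1}^{r-1}C_{r-k}(t)\sum_{m=0}^{k-1}(-q)^m\binom{k-1}m\binom{n-2r+2k-m}k\\
=\sum_{m=0}^{r-1}(-q)^m\binom{r-1}m\binom{n-m}{r-1},
\end{multline*}
\[\sum_{k=0}^r\mathcal{C}_k(t)\sum_{m=0}^{r-k}q^m\binom{n-2k-m}{r-k-m}\binom{k+m}m=\binom{n+1}r.\]
\end{theo}

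\begin{proof}
For the first identity take $B=1$ and $r=n$ in Lemma 2. The term $k=0$ is $t\,C_n(t)$, and the term $k=n$ is $[z^n]\,g^{-1}=-tq^{n-1}$. For the other terms we use Lemma 3 with $m$ replaced by $k-1-m$. Since $\binom{k-1-a}k=(-1)^k\binom ak$, it gives
\[[z^k]\,g^{k-n-1}=-t\sum_{m=0}^{k-1}(-1)^m\binom{k-1}m\binom{n-m}kq^{k-m-1}.\]
It remains to divide by $t$.

For the second identity take $B=g^{n-r+2}$ and move the term $k=r$ to the right:
\[t\,C_r(t)+t\sum_{k=1}^{r-1}C_{r-k}(t)\,[z^k]\,g^{n-2r+k+1}=[z^r]\big(g^{n-r+2}-g^{n-r+1}\big).\]
Apply Lemma 3, use $\binom{n-m+1}r-\binom{n-m}r=\binom{n-m}{r-1}$, and divide by $t$.

For the third identity take $B=(1-z)^{-(n-r+2)}$. Then $[z^r]\,B=\binom{n+1}r$, and $\mathcal{C}_k(t)$ is multiplied by
\[[z^{r-k}]\,(1-z)^{-(n-r-k+1)}(1-qz)^{-k-1},\]
which is the stated inner sum.
\end{proof}

\section{Final remarks}

Let $q'$ be a second indeterminate and $t'=1-q'$. In Lemma 2 take $r=n$ and $B=(1-q'z)^{n+1}(1-z)^{-n-1}$. Then $[z^n]\,B=(n+1)\,\mathcal{C}_n(t')$ by Theorem 1, while
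\[Bg^{k-n-1}=(1-qz)^{-(n-k+1)}(1-q'z)^{n+1}(1-z)^{-k}.\]
Expanding the three factors gives the transition formula~\cite[Theorem 6]{L}
\[(n+1)\,\mathcal{C}_n(t')=\sum_{k=0}^n\mathcal{C}_{n-k}(t)\sum_{i+j\le k}q^i(-q')^j\binom{n-k+i}i\binom{n+1}j\binom{2k-i-j-1}{k-i-j}.\]

Finally, Theorem 1 uses only one coefficient of \eqref{log}. The other negative powers of $z$ give the power sums $p_r$ of the Narayana alphabet, defined by
\[\sum_{r\ge1}p_r\frac{u^r}r=\log\sum_{r\ge0}C_r(t)u^r.\]
By \eqref{sys} the right-hand side is $\log\big(G/(tu)\big)=-\log(1-F)=\sum_{k\ge1}F^k/k$. Adding the coefficients of all negative powers of $z$ in \eqref{log}, a finite sum for each power of $u$, we obtain
\[p_r=\sum_{j=0}^{r-1}[z^j]\,g^r=[z^{r-1}]\frac1{1-z}\Big(1+\frac{tz}{1-z}\Big)^r=\sum_{k=0}^{r-1}\binom rk\binom{r-1}kt^k,\]
which is~\cite[Theorem 8]{L}.

\end{document}
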